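# Online Information Acquisition: A Short Proof for Multiple Agents

Claude

*Autonomous unpublished manuscript*

## Abstract

A principal repeatedly pays several agents to collect costly, correlated information, knowing neither their costs nor the distribution of their signals. Cacciamani, Castiglioni and Gatti gave a $\widetilde{\mathcal O}(T^{2/3})$ regret bound for this problem, under the requirement that every correlated mechanism played is incentive compatible. We prove that bound with a simpler algorithm and a much shorter argument. First, the envelope theorem expresses each cost as a difference of two averages. This removes the recursive binary search and the analysis of best-response regions. Then, an explicit correction of the payments ensures incentive compatibility, with no stopping rule. The resulting bound is no worse in any parameter, and the principal does not need to observe the agents' actions.

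## 1 Introduction

A decision maker who buys information must reward both the effort of collecting it and the honesty of reporting it. Think of a publisher who commissions several surveys of one market. Each surveyor may cut corners or distort the findings, and the publisher can judge a report only against the other reports and the eventual sales. Cacciamani, Castiglioni and Gatti [3] model this as a game in which a principal recommends effort levels and commits to payments. Their main theorem [3, Theorem 5.1] concerns a principal who must learn the game while playing it. It states that, with probability at least $1-\delta$, she can keep her regret below

$$
\widetilde{\mathcal O}\!\left(\frac{M^3}{\rho\ell}\,|\mathcal B||\mathcal S|\,mnk^3l^2\sqrt{\ln(1/\delta)}\,\max\{T^{2/3},\kappa\}\right),
\qquad
\kappa=\frac{289\,m^2\ln(12|\mathcal B||\mathcal S|Tmn/\delta)}{2\iota^2\ell^2}. \tag{1}
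$$

The parameters are defined in Sections 2 and 3. Our goal is a short, complete proof of this guarantee, including its dependence on every parameter.

**Original contributions.** We keep the three phases of [3] and simplify each of them.

- *Probabilities* are estimated from a fixed number of samples, so there is no stopping time to analyze.
- *Costs* are estimated by scaling a known scoring rule up from zero and averaging the observed scores. One telescoping sum replaces the ten lemmas that [3] devotes to this phase.
- *Payments* come from one linear program and an explicit correction, which is verified by a three-row table.

The proof has six short lemmas in place of eighteen. Its only external ingredients are the inequalities of Hoeffding and Chernoff. It also saves a factor $Mk^3l^2$ in (1) and works when actions are hidden.

We prove (1) for this simplified algorithm, and some change to the algorithm is necessary. The commit phase printed in [3] freezes its posterior estimates, and as a result it exceeds (1) when a signal is rare (Appendix E). Ours keeps updating them.

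**Related works.** Chen, Wu, Wu and Yang [4] obtain $\widetilde{\mathcal O}(T^{2/3})$ regret for a single agent. They assume known scoring rules that induce each action, and they mix with these rules to restore incentives. Wang, Li and Wang [11] improve the sample complexity of finding a near-optimal rule in that model. Both works, like [3], observe actions and learn costs by binary search. Han et al. [6] shrink incentive margins as truthful data accumulate, in a peer-prediction model. We are not aware of another proof of (1).

The closest work is [3] itself. From it we take the relaxed linear program and the idea of mixing its solution with an action-inducing rule and a quadratic score [2]. Our cost identity is the envelope formula of Myerson [9] and Milgrom and Segal [8]. Babaioff, Kleinberg and Slivkins [1] estimate such integrals by rescaling bids, in order to compute auction payments. Best responses are also used as subgradients by Roth, Ullman and Wu [10] and, for learning contracts, by Chen, Chen, Deng and Huang [5]. The relabeling of reports in Section 6 is the usual revelation-principle construction.

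## 2 Preliminaries

**Game model.** We use the model of [3]. Each of $n$ agents has an action set $B_i=[k]$, a cost function $c_i:B_i\to[0,1]$, and a set $S_i$ of $l$ signals, where $k,l\ge2$. Let $\mathcal B=\prod_iB_i$ and $\mathcal S=\prod_iS_i$, and let $\Theta$ be a set of $m$ states.

When the agents play $\mathbf b\in\mathcal B$, a pair $(\mathbf s,\theta)\in\mathcal S\times\Theta$ is drawn from a distribution $P_{\mathbf b}$. The law of $\theta$ is a fixed prior, and *the law of $(s_i,\theta)$ depends on $\mathbf b$ only through $b_i$*. Agent $i$ sees $s_i$ and reports an element of $S_i$. Her utility is her payment minus her cost. The principal then takes a decision $a$ from a finite set and earns $u(a,\theta)\in[0,1]$ minus the payments.

Let $p_{i,r,s}\in\Delta(\Theta)$ be the posterior of agent $i$ after action $r$ and signal $s$. As in [3], we assume that

$$
\iota=\min_{i,r,s}\Pr(s_i=s\mid b_i=r)>0,
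\qquad
\ell=\min_{i,r,\,s\ne s'}\|p_{i,r,s}-p_{i,r,s'}\|_2^2>0 .
$$

**Mechanisms.** A *correlated mechanism* $(\mu,\gamma,\pi)$ draws private recommendations $\mathbf b\sim\mu$. Given reports $\mathbf s$, it draws the decision from $\pi[\mathbf b,\mathbf s,\cdot]$ and pays $\gamma_i[\mathbf b,\mathbf s,\theta]\in[0,M]$ to agent $i$. We write $U(\mu,\gamma,\pi)\in[-nM,1]$ for the principal's expected utility when all agents obey and report truthfully.

An *uncorrelated mechanism* makes no recommendations and pays $\gamma_i[s_i,\theta]\in[0,M]$. Each agent responds with an action and a reporting map $\varphi:S_i\to S_i$ that maximize her expected utility. The response is a function of the posted mechanism. As in [3, Section 6], an agent reports truthfully when doing so is optimal.

**Optimal mechanisms and incentive compatibility.** Let $\mu_i(r)$ be the probability that agent $i$ is recommended action $r$. We call $(i,r)$ a *slot* if $\mu_i(r)>0$. The payments of a slot form a *table* $g[s,\omega]\in[0,M]$, where $s$ is the agent's report and $\omega=(\mathbf b_{-i},\mathbf s_{-i},\theta)$.

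If the agent plays $r'$ and reports through $\varphi$, her expected payment is

$$
F(g\mid r',\varphi)=\mathbb E\,g[\varphi(s_i),\omega],
\qquad \mathbf b_{-i}\sim\mu(\cdot\mid b_i=r),\quad(\mathbf s,\theta)\sim P_{(r',\mathbf b_{-i})}.
$$

Write $F(g)=F(g\mid r,\mathrm{id})$. Her loss from the deviation is

$$
D(g\mid r',\varphi)=F(g)-F(g\mid r',\varphi)-c_i(r)+c_i(r').
$$

The mechanism is *incentive compatible* (IC) if $D(g\mid r',\varphi)\ge0$ for every slot and every $(r',\varphi)$. This is equivalent to the definition in [3]: its constraints are the $\mu_i$-weighted sums of ours, and they include deviations at a single recommendation. Let $\mathrm{OPT}$ be the largest value of $U$ over IC mechanisms.

We write $\mathrm{TV}$ for total variation distance, and we repeatedly use

$$
|\mathbb E_Pf-\mathbb E_Qf|\le(\max f-\min f)\,\mathrm{TV}(P,Q). \tag{2}
$$

## 3 Learning the optimal mechanism

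The principal knows neither $(P_{\mathbf b})$ nor $(c_i)$. In each of $T$ rounds she posts a mechanism, and afterwards she sees the reports and the state. She may post any uncorrelated mechanism. A correlated mechanism must be IC, in which case the agents obey and report truthfully. The regret $R^T$ is the sum, over all rounds, of $\mathrm{OPT}$ minus the expected utility of the posted mechanism.

### 3.1 Algorithm overview and assumptions

We make the same assumption as [3].

**Assumption 1.** The principal knows $\rho>0$ and rules $\gamma_i^r:S_i\times\Theta\to[0,M]$, for all $i\in[n]$ and $r\in[k]$, such that under $\gamma_i^r$:

1. playing $r$ and reporting truthfully gives agent $i$ at least $\rho$ more expected utility than any $(r',\varphi)$ with $r'\ne r$;
2. after playing $r$ and seeing any signal, reporting that signal maximizes her expected payment.

The first condition gives $c_i(r)-c_i(r')+\rho\le M$ for all $r\ne r'$. Moreover, two probability vectors are at squared Euclidean distance at most $2$. Hence

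$$
\rho\le M,\qquad |c_i(r)-c_i(r')|\le M,\qquad \ell\le2. \tag{3}
$$

Throughout, we set

$$
K=|\mathcal B||\mathcal S|m,\quad L=K+\ln(4T/\delta),\quad N=\lceil T^{2/3}\rceil,\quad \nu=\sqrt{L/N},\quad \varepsilon=8M\nu .
$$

> **Algorithm 1** (halted after round $T$; decisions in steps 1 and 2 are uniformly random)
>
> 1. *Probabilities.* For each $\mathbf b\in\mathcal B$, post the rules $(\gamma_i^{b_i})_i$ for $N$ rounds.
> 2. *Costs.* For each $r\in[k]$ and $j\in[N]$, post the rules $(\frac jN\gamma_i^r)_i$ for one round.
> 3. *Commit.* Solve program (6) once, obtaining $(\mu,\bar\gamma,\pi)$. In every remaining round, post $\mu$ and $\pi$ with the tables (7).

**Theorem 3.1.** *Under Assumption 1, for every $\delta\in(0,1)$, the following holds with probability at least $1-\delta$. Every correlated mechanism posted by Algorithm 1 is IC, and*

$$
R^T\le(1+nM)\bigl(5|\mathcal B|+2\sqrt L\bigr)T^{2/3}
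+\frac{32nM^2\sqrt L}{\rho}\left(T^{2/3}+\frac6\ell\sqrt{\frac{kT}{\iota}}\right). \tag{4}
$$

*In particular, for $M\ge1$,*

$$
R^T\le400\,\frac{M^2}{\rho\ell}\,|\mathcal B||\mathcal S|\,mn\sqrt{\ln(4T/\delta)}\,\max\{T^{2/3},\iota^{-2}\}.
$$

Since $\ell\le2$ gives $\kappa\ge\iota^{-2}$, this implies (1). The normalization $M\ge1$ is implicit in [3], where $1+nM$ is absorbed into powers of $M$. Bound (4) does not need it. Notice also that the coefficient of $T^{2/3}$ in (4) involves neither $\ell$ nor $\iota$. All proofs are in Appendices A–D.

## 4 Estimation of the probability distributions

By Assumption 1, the rounds of step 1 devoted to $\mathbf b$ yield $N$ independent samples from $P_{\mathbf b}$. Let $\hat P_{\mathbf b}$ be their empirical distribution.

**Definition 4.1 (Clean event for probabilities).** The event $\mathcal E_p$ holds if $\mathrm{TV}(\hat P_{\mathbf b},P_{\mathbf b})\le\nu$ for all $\mathbf b\in\mathcal B$.

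**Lemma 4.1.** *The event $\mathcal E_p$ has probability at least $1-\delta/4$.*

## 5 Estimation of the cost differences

Let $V_{i,r}(x)$ be the best expected utility that agent $i$ can obtain under the scaled rule $x\gamma_i^r$. At $x=0$ she takes a cheapest action. At $x=1$ she plays $r$ and reports truthfully. Therefore

$$
c_i(r)-\min c_i=\mathbb E_{P_{(r,\dots,r)}}\gamma_i^r[s_i,\theta]-\bigl(V_{i,r}(1)-V_{i,r}(0)\bigr). \tag{5}
$$

The function $V_{i,r}$ is convex. Its slope at $x$ is the expected *unscaled* score of the agent's best response. The principal observes a sample of this score, whichever action the agent takes and whether or not the agent lies. Averaging over $x$ thus estimates $V_{i,r}(1)-V_{i,r}(0)$.

Formally, let $\tilde s_i^{\,j}$ and $\theta^j$ be the report and the state in round $(r,j)$ of step 2. Define

$$
\hat I_{i,r}=\frac1N\sum_{j=1}^N\gamma_i^r[\tilde s_i^{\,j},\theta^j],
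\qquad
\hat c_i(r)=\mathbb E_{\hat P_{(r,\dots,r)}}\gamma_i^r[s_i,\theta]-\hat I_{i,r}.
$$

**Definition 5.1 (Clean event for costs).** The event $\mathcal E_c$ holds if $|\hat I_{i,r}-(V_{i,r}(1)-V_{i,r}(0))|\le2M\nu$ for all $i$ and $r$.

**Lemma 5.1.** *The event $\mathcal E_c$ has probability at least $1-\delta/4$.*

## 6 Commit phase

Define $\hat U$ and $\hat D$ like $U$ and $D$, with $(\hat P,\hat c)$ in place of $(P,c)$. Let $(\mu,\bar\gamma,\pi)$ be a correlated mechanism that solves

$$
\max\ \hat U\qquad\text{s.t.}\qquad \hat D(g\mid r',\varphi)\ge-\varepsilon\quad\text{for the table $g$ of every slot and all }(r',\varphi). \tag{6}
$$

The program is always feasible: pay nothing and recommend to each agent a minimizer of $\hat c_i$. As in [3], it becomes a bounded linear program in the variables $\mu$, $\mu\gamma_i$ and $\mu\pi$ once each constraint is multiplied by $\mu_i(r)$. The worst $\varphi$ can be chosen signal by signal, so the program is solvable in polynomial time for constant $n$.

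**Lemma 6.1.** *On $\mathcal E_p\cap\mathcal E_c$, we have $U(\mu,\bar\gamma,\pi)\ge\mathrm{OPT}-2(1+nM)\nu$. Moreover, in every slot the table $\bar g$ of $\bar\gamma$ satisfies $D(\bar g\mid r',\varphi)\ge-2\varepsilon$ for all $(r',\varphi)$.*

From now on $\mu$ and $\pi$ are fixed, so each slot can be corrected separately. Fix a slot $(i,r)$ with table $\bar g$. Let $q_s$ be the law of $\omega$ given $b_i=r$ and $s_i=s$, when everybody obeys. Its $\theta$-marginal is $p_{i,r,s}$.

Suppose that $t$ commit rounds have been played, and that in $t_s$ of them agent $i$ was recommended $r$ and reported $s$. Let $\hat q_s$ be the empirical law of $\omega$ over those $t_s$ rounds, and let $\hat p_s$ be its $\theta$-marginal. Choose an empirically best report

$$
\psi(s)\in\arg\max_{s'}\mathbb E_{\hat q_s}\bar g[s',\omega].
$$

With $e_\theta$ denoting the unit vector of state $\theta$, define a relabeled table and a quadratic score, both with values in $[0,M]$:

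$$
g^\psi[s,\omega]=\bar g[\psi(s),\omega],
\qquad
h[s,\omega]=M\left(1-\tfrac12\|\hat p_s-e_\theta\|_2^2\right).
$$

Finally, let

$$
\eta=\sqrt{\frac{L}{\min_st_s}},\qquad
\hat\ell=\min_{s\ne s'}\|\hat p_s-\hat p_{s'}\|_2^2,\qquad
\beta=\frac{4\eta}{\hat\ell},\qquad
\alpha=\frac{2\varepsilon+3M\beta}{\rho},
$$

with $\alpha=\beta=\infty$ if some $t_s=0$ or if $\hat\ell=0$. The table posted in the next round is

$$
g^t=\begin{cases}(1-\alpha-\beta)\,g^\psi+\alpha\,\gamma_i^r+\beta\,h&\text{if }\alpha+\beta\le1,\\[2pt] \gamma_i^r&\text{otherwise.}\end{cases} \tag{7}
$$

Intuitively, relabeling removes every gain from lying that the data can detect. The quadratic score outweighs the remaining statistical error, and $\gamma_i^r$ outweighs the gain from changing action.

For the analysis, condition on steps 1 and 2. Draw independent triples $Z_1,\dots,Z_T$, each consisting of $\mathbf b\sim\mu$ and $(\mathbf s,\theta)\sim P_{\mathbf b}$. Let $Z_t$ be the outcome of the $t$-th commit round whenever that round's mechanism is IC. In the statements below, $t_s$, $\hat q_s$ and $g^t$ are computed from $Z_1,\dots,Z_t$.

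**Definition 6.1 (Clean event for beliefs).** The event $\mathcal E_q$ holds if, for all slots $(i,r)$, signals $s$ and $t\in[T]$:

- (a) $\mathrm{TV}(\hat q_s,q_s)\le\sqrt{L/t_s}$ whenever $t_s\ge1$;
- (b) $t_s\ge t\mu_i(r)\iota/2$ whenever $t\mu_i(r)\iota\ge8L$.

**Lemma 6.2.** *The event $\mathcal E_q$ has probability at least $1-\delta/2$.*

**Lemma 6.3.** *On the three clean events, for every $0\le t\le T$, the tables $g^t$ together with $\mu$ and $\pi$ form an IC mechanism.*

**Lemma 6.4.** *On the three clean events, for every slot $(i,r)$ and $t\in[T]$,*

$$
F(g^t)-F(\bar g)\le\frac{32M^2}{\rho}\left(\nu+\frac{2\bar\eta}{\ell}\right),
\qquad\text{where }\ \bar\eta=\sqrt{\frac{2L}{t\mu_i(r)\iota}} .
$$

Summing the last bound over slots and rounds gives Theorem 3.1.

## References

[1] M. Babaioff, R. Kleinberg, A. Slivkins. Truthful mechanisms with implicit payment computation. *EC*, 2010. arXiv:1004.3630.

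[2] G. W. Brier. Verification of forecasts expressed in terms of probability. *Monthly Weather Review* 78, 1950.

[3] F. Cacciamani, M. Castiglioni, N. Gatti. Online information acquisition: Hiring multiple agents. *ICLR*, 2024. arXiv:2307.06210. All our references are to the arXiv version of July 2023.

[4] S. Chen, J. Wu, Y. Wu, Z. Yang. Learning to incentivize information acquisition: Proper scoring rules meet principal-agent model. *ICML*, 2023. arXiv:2303.08613.

[5] Y. Chen, Z. Chen, X. Deng, Z. Huang. Are bounded contracts learnable and approximately optimal? arXiv:2402.14486, 2024.

[6] Q. Han, D. Simchi-Levi, R. Tan, Z. Zhao. Multi-agent adaptive mechanism design. arXiv:2512.21794, 2025.

[7] W. Hoeffding. Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association* 58, 1963.

[8] P. Milgrom, I. Segal. Envelope theorems for arbitrary choice sets. *Econometrica* 70, 2002.

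[9] R. Myerson. Optimal auction design. *Mathematics of Operations Research* 6, 1981.

[10] A. Roth, J. Ullman, Z. S. Wu. Watch and learn: Optimizing from revealed preferences feedback. *STOC*, 2016. arXiv:1504.01033.

[11] Z. Wang, C. Li, H. Wang. Provably efficient algorithm for best scoring rule identification in online principal-agent information acquisition. *ICML*, 2025. arXiv:2505.17379.

## A Proofs omitted from Section 4

The appendices use two standard inequalities.

- *Hoeffding* [7]. An average of $j$ independent variables in $[0,M]$ exceeds its mean by more than $Mx$ with probability at most $e^{-2jx^2}$. The same holds for the lower tail.
- *Chernoff.* A binomial variable $X$ satisfies $\Pr(X<\mathbb EX/2)\le e^{-\mathbb EX/8}$.

For the union bounds, note that $e^{-L}\le\delta/(4KT)$, that $|\mathcal B|\le K$, and that $nkl\le k^nl^n\le K$.

**Proof of Lemma 4.1.** Let $\hat Q$ be the empirical law of $j$ independent samples from a distribution $Q$ on at most $K$ points. We have $\mathrm{TV}(\hat Q,Q)=\max_E(\hat Q(E)-Q(E))$, where $E$ ranges over at most $2^K$ sets. Hoeffding's inequality therefore gives

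$$
\Pr\left(\mathrm{TV}(\hat Q,Q)>\sqrt{L/j}\right)\le2^Ke^{-2L}\le e^{-L}. \tag{8}
$$

Thus $\mathcal E_p$ fails with probability at most $|\mathcal B|e^{-L}\le\delta/4$. ∎

## B Proofs omitted from Section 5

**Proof of Lemma 5.1.** Fix $i$ and $r$, and write $V=V_{i,r}$. For $0\le j\le N$, let $v_j\in[0,M]$ be the expectation of $\gamma_i^r[\text{report},\theta]$ under the agent's best response to $\frac jN\gamma_i^r$. For $j=0$, take any best response.

The response chosen at one scale is available, at the same cost, at the neighboring scale. Hence

$$
V\!\left(\tfrac jN\right)\ge V\!\left(\tfrac{j-1}N\right)+\frac{v_{j-1}}N,
\qquad
V\!\left(\tfrac{j-1}N\right)\ge V\!\left(\tfrac jN\right)-\frac{v_j}N .
$$

Sum over $j\in[N]$ and put $\bar v=\frac1N\sum_{j=1}^Nv_j$. Since $v_N-v_0\le M$, we get

$$
\bar v-\frac MN\le V(1)-V(0)\le\bar v .
$$

The estimator $\hat I_{i,r}$ is an average of $N$ independent variables in $[0,M]$, and its mean is $\bar v$. So $|\hat I_{i,r}-\bar v|\le M\nu$, except with probability $2e^{-2L}\le e^{-L}$. As $M/N\le M\nu$, a union bound over the $nk$ pairs $(i,r)$ completes the proof. ∎

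## C Proofs omitted from Section 6

**Proof of Lemma 6.1.** By (2) and (5), $\hat c_i(r)$ is within $3M\nu$ of $c_i(r)-\min c_i$. Cost differences are therefore estimated within $6M\nu$. By (2), every $F(g\mid r',\varphi)$ is estimated within $M\nu$. Thus, for all mechanisms simultaneously,

$$
|\hat D-D|\le8M\nu=\varepsilon,\qquad|\hat U-U|\le(1+nM)\nu .
$$

The first inequality shows that every feasible point of (6) has $D\ge-2\varepsilon$. It also shows that an optimal IC mechanism is feasible for (6). Applying the second inequality to that mechanism and to $(\mu,\bar\gamma,\pi)$ gives the bound on $U$. ∎

**Proof of Lemma 6.2.** Fix $(i,r,s,t)$. Condition on which of $Z_1,\dots,Z_t$ have $(b_i,s_i)=(r,s)$. The corresponding values of $\omega$ are independent with law $q_s$, so (a) fails with probability at most $e^{-L}$ by (8).

The count $t_s$ is binomial with mean at least $t\mu_i(r)\iota$. So (b) fails with probability at most $e^{-L}$ by Chernoff's inequality. The total failure probability is at most $2nklTe^{-L}\le\delta/2$. ∎

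**Proof of Lemma 6.3.** Fix a slot $(i,r)$. Define the reporting gap and the action gap of a table $g$ by

$$
G(g)=\min_{s\ne s'}\mathbb E_{q_s}\bigl[g[s,\omega]-g[s',\omega]\bigr],
\qquad
A(g)=\min_{r'\ne r,\ \varphi}D(g\mid r',\varphi).
$$

If $G(g)\ge0$, averaging over the signal gives $D(g\mid r,\varphi)\ge0$ for all $\varphi$. So it suffices to show that $G(g^t)\ge0$ and $A(g^t)\ge0$.

The law of $(s_i,\theta)$ depends only on the action of agent $i$. Assumption 1 therefore gives $G(\gamma_i^r)\ge0$ and $A(\gamma_i^r)\ge\rho$, which settles the case $\alpha+\beta>1$. In the other case, we claim the following lower bounds.

| table | weight in $g^t$ | $G$ is at least | $A$ is at least |
|---|---|---|---|
| $\gamma_i^r$ | $\alpha$ | $0$ | $\rho$ |
| $g^\psi$ | $1-\alpha-\beta$ | $-2M\eta$ | $-2\varepsilon-2M\eta$ |
| $h$ | $\beta$ | $M\hat\ell/2-2M\eta$ | $-2M$ |

The first row has just been proved. For the other two, observe that replacing $\hat q_s$ by $q_s$ changes the expected difference between two reports by at most $2M\eta$. This follows from (2) and (a).

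*Second row.* By the choice of $\psi$ and this observation,

$$
\mathbb E_{q_s}\bigl[\bar g[\psi(s),\omega]-\bar g[\sigma,\omega]\bigr]\ge-2M\eta\qquad\text{for all }s,\sigma\in S_i .
$$

Taking $\sigma=\psi(s')$ gives the bound on $G$. Taking $\sigma=s$ and averaging over $s$ gives $F(g^\psi)\ge F(\bar g)-2M\eta$. Since $F(g^\psi\mid r',\varphi)=F(\bar g\mid r',\psi\circ\varphi)$, Lemma 6.1 yields

$$
D(g^\psi\mid r',\varphi)\ge D(\bar g\mid r',\psi\circ\varphi)-2M\eta\ge-2\varepsilon-2M\eta .
$$

*Third row.* Expanding the squares gives

$$
\mathbb E_{\hat q_s}\bigl[h[s,\omega]-h[s',\omega]\bigr]=\tfrac M2\|\hat p_s-\hat p_{s'}\|_2^2 .
$$

With the observation above, this gives the bound on $G$. The bound on $A$ follows from $0\le h\le M$ and (3).

*Combining the rows.* Both $G$ and $A$ are minima of affine functions of $g$, so they are concave. Also, $\hat\ell\le2$ gives $2\eta\le\beta$. Hence

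$$
G(g^t)\ge\frac{\beta M\hat\ell}{2}-2M\eta=0,
$$

$$
A(g^t)\ge\alpha\rho-2\varepsilon-2M\eta-2M\beta\ge\alpha\rho-2\varepsilon-3M\beta=0 .
$$

∎

**Proof of Lemma 6.4.** If $\bar\eta>\ell/16$, the claimed bound exceeds $M$ and there is nothing to prove. So assume $\bar\eta\le\ell/16\le1/8$. Then $t\mu_i(r)\iota=2L/\bar\eta^2\ge8L$, and (b) gives $\eta\le\bar\eta$.

By (a), $\|\hat p_s-p_{i,r,s}\|_2\le2\,\mathrm{TV}(\hat q_s,q_s)\le2\eta$. The triangle inequality and $\ell\le2$ now give

$$
\sqrt{\hat\ell}\ge\sqrt\ell-4\eta\ge\sqrt\ell-\ell/4\ge\sqrt\ell/2 .
$$

Therefore $\beta\le16\bar\eta/\ell$.

By Lemma 6.1, $F(g^\psi)-F(\bar g)=-D(\bar g\mid r,\psi)\le2\varepsilon$. All tables take values in $[0,M]$, so in both cases of (7) we have

$$
F(g^t)-F(\bar g)\le2\varepsilon+M(\alpha+\beta)\le\frac M\rho\,(4\varepsilon+4M\beta).
$$

The last step uses the definition of $\alpha$ and $\rho\le M$. Substituting $\varepsilon=8M\nu$ and the bound on $\beta$ proves the lemma. ∎

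## D Proof of Theorem 3.1

Steps 1 and 2, together with the first commit round, take $(|\mathcal B|+k)N+1\le5|\mathcal B|T^{2/3}$ rounds. Each of these rounds has regret at most $1+nM$. This already proves (4) if the algorithm halts before step 3.

Otherwise, the three clean events hold together with probability at least $1-\delta$, by Lemmas 4.1, 5.1 and 6.2. Assume that they do. If the first $t$ commit rounds have outcomes $Z_1,\dots,Z_t$, then the next mechanism is IC by Lemma 6.3, so its outcome is $Z_{t+1}$. By induction from $t=0$, every mechanism of the commit phase is IC and uses the tables $g^t$ analyzed above.

The mechanism posted after $t\ge1$ commit rounds differs from $(\mu,\bar\gamma,\pi)$ only in its payments. Its regret is therefore

$$
\mathrm{OPT}-U(\mu,\bar\gamma,\pi)+\sum_{\text{slots }(i,r)}\mu_i(r)\bigl(F(g^t)-F(\bar g)\bigr).
$$

By Lemmas 6.1 and 6.4, and since $\sum_r\sqrt{\mu_i(r)}\le\sqrt k$, this is at most

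$$
2(1+nM)\nu+\frac{32nM^2}{\rho}\left(\nu+\frac2\ell\sqrt{\frac{2kL}{t\iota}}\right).
$$

Summing over $t$ gives (4), because $T\nu\le\sqrt L\,T^{2/3}$, $\sum_{t\le T}t^{-1/2}\le2\sqrt T$ and $4\sqrt2\le6$.

Now let $M\ge1$. By (3), $1+nM\le4nM^2/(\rho\ell)$ and $1\le2/\ell$. Moreover,

$$
\sqrt L\le\sqrt{kL}\le K\sqrt{2\ln(4T/\delta)},
\qquad
\sqrt{T/\iota}=(T^{2/3})^{3/4}(\iota^{-2})^{1/4}\le\max\{T^{2/3},\iota^{-2}\}.
$$

Substituting these into (4) gives the second bound, with constant $4(5+2\sqrt2)+64\sqrt2+192\sqrt2<400$. ∎

## E Why the original commit phase must be modified

This appendix is not used in the proof. It shows that the algorithm printed in [3] does not satisfy (1) uniformly in $\iota$. Here the symbols $\alpha,\beta,\lambda,\varrho,\hat\ell,\bar\ell$ have the meaning given to them in [3, Sections 6 and 8].

That algorithm gives the rule $\gamma_i^r$ the weight $(1-\alpha)\beta$, where

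$$
\beta=\frac{45+\bar\ell}{18\rho+45+\bar\ell},\qquad
1-\alpha=\frac{8m\rho\varrho+65\lambda}{\rho\bar\ell+65\lambda},\qquad
\bar\ell=\hat\ell+4m\varrho .
$$

Here $\lambda\ge0$, and $\varrho$ is the largest confidence radius of a posterior at the end of exploration. The regret calculation in [3] omits the term $8m\rho\varrho$. The following instance shows that this term matters.

**The instance.** Take one agent, two actions of cost zero, $u\equiv0$, $M=2$ and fixed $\delta$. Then $\mathrm{OPT}=0$, and the regret is the total expected payment. Let $\theta$ be uniform on $\{0,1\}^2$. Action $r\in\{1,2\}$ reveals the coordinate $\theta_r$, except that with independent probability $\iota=T^{-1/3}\le1/4$ it returns a blank signal.

Let $\gamma^r$ pay $1$ for a correct report of $\theta_r$, $0$ for a wrong one, and $2/3$ for a blank. Obedience earns $1-\iota/3$, while the other action earns at most $2/3$. Assumption 1 thus holds with $\rho=1/4$. Also $\ell=1/4$, so (1) is $\widetilde{\mathcal O}(T^{2/3})$.

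**The regret.** We read the stopping test of [3] as referring to the action currently being explored. If it also covers unexplored actions, it never succeeds and the regret is linear.

With probability tending to one, the first $T^{2/3}$ samples of each action contain between $T^{1/3}/2$ and $2T^{1/3}$ blanks, and all empirical posteriors are within $o(1)$ of the true ones. The stopping test then succeeds at that point, with $T^{-1/6}/2\le\varrho=o(1)$ and $\bar\ell=1/4+o(1)$. For large $T$, it follows that $\beta\ge1/2$ and

$$
1-\alpha\ge 8m\varrho/\bar\ell\ge T^{-1/6}.
$$

With two actions the binary search never splits, so the commit phase lasts $T-\mathcal O(T^{2/3})$ rounds. All components of the mixture are nonnegative, so each of these rounds pays at least $(1-\alpha)\beta(1-\iota/3)$ in expectation. The regret is therefore $\Omega(T^{5/6})$. On the same instances, Theorem 3.1 gives $\widetilde{\mathcal O}(T^{2/3})$.
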